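\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of the Bachoc--Couvreur--Z\'emor Theorem\\
  on spaces with small squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $K$ be an algebraically closed field and let $S$ be a subspace
  of dimension $n\geq 4$ of an extension field, with $1\in S$. Bachoc,
  Couvreur and Z\'emor proved that if $\dim S^2=2n$, then $S$ is a
  Riemann-Roch space in genus $1$ or a hyperplane of a Riemann-Roch
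  space in genus $0$. We give a one-page proof, valid in every
  characteristic: a few lines of linear algebra show that the span of
  $S^2$ over a suitable subfield $K(x)$ is a field. As complements, we
  give a short proof of the $3k-4$ Theorem for function fields, and we
  extend the case $\dim S^2=2n$ to function fields over imperfect base
  fields.
\end{abstract}

\section{Introduction}

Let $F/K$ be a field extension. The product $ST$ of two
finite-dimensional $K$-subspaces of $F$ is the space spanned by the
elements $st$ with $s\in S$ and $t\in T$. It behaves in many ways like
a sumset, with dimension in the role of cardinality, and several
inverse theorems of additive combinatorics have been carried over to
it. Kneser's Theorem was transposed by Hou, Leung and Xiang
\cite{hlx}, under a separability assumption later removed in
\cite{bszKneser}, and Vosper's Theorem by Bachoc, Serra and Z\'emor
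\cite{bszVosper}.

The next result in this sequence is Freiman's $3k-4$ Theorem
\cite{Freiman}: a set $A$ of integers with $|A+A|=2|A|-1+\gamma$ and
$\gamma\leq|A|-3$ is obtained by deleting at most $\gamma$ terms from
an arithmetic progression. Bachoc, Couvreur and Z\'emor \cite{bcz}
conjectured an analogue for spaces $S$ such that
\begin{equation}\label{eq:gamma}
  \dim S^2=2\dim S-1+\gamma,
\end{equation}
in which progressions become Riemann-Roch spaces. They call $\gamma$
the {\em combinatorial genus} of $S$. Their main theorem, which is
Theorem~\ref{thm:main} below, settles the case $\gamma=1$. Its proof
studies a lattice of subspaces of $S^2$, produces a conic or a cubic
equation for the field, and then computes a chain of divisors case by
case. Wessel \cite{Wessel} treated $\gamma=2$ in genus $0$, and
Couvreur and Z\'emor \cite{cz} proved the whole conjecture. Following
the additive proof of Lev and Smeliansky \cite{ls}, they extend
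scalars to a subfield $K(x)$ and apply the linear Kneser Theorem. Most
of their work then goes into excluding a proper stabiliser, by means
of evaluation at places, Galois theory and a dimension count.

The question also has a history in projective geometry. A space $S$ of
dimension $n$ in a function field defines a curve in $\PP^{n-1}$, and
\eqref{eq:gamma} says that this curve lies on exactly
$\binom{n-1}{2}-\gamma$ independent quadrics. In this language the
case $\gamma=1$ goes back to Fano \cite{Fano}, who built on
Castelnuovo's method of general hyperplane sections. Other proofs use
inflection points and monomial curves \cite{Lvovsky}, secant varieties
\cite{Zak}, or repeated inner projections \cite{hk}. Castelnuovo's
method needs the points of the section to be in general position,
which can fail in positive characteristic \cite{Rathmann}. Park
\cite[\S 2]{Park} overcomes this by a separate analysis of the
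exceptional configurations, and bounds the degree of the curve by
$n-1+\gamma$ for all $\gamma\leq n-3$.

Our purpose is to show that the case $\gamma=1$ needs none of these
tools. We use no addition theorem, no general position or separability
argument, no projection and no B\'ezout Theorem. What remains is
linear algebra, together with textbook facts on valuations and
divisors.

Filtered bases and the divisor of a space are taken from \cite{bcz}.
The passage to $K(x)$ (Lemmas~\ref{lem:x} and~\ref{lem:scalars}) and
the final use of Clifford's Theorem are taken from \cite[\S 3]{cz}.
These steps are short and we prove them again. Our contribution is to
join them by the direct argument of Lemma~\ref{lem:field}, which
replaces both Kneser's Theorem and the study of the stabiliser. The
statement of that lemma could also be deduced from Kneser's Theorem,
and it is a linear relative of Freiman's observation that $A+A$ is a
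coset when $|A+A|<\frac32|A|$ in an abelian group.

The plan is as follows. Section~\ref{sec:examples} shows the idea on
two examples. Section~\ref{sec:background} collects the background and
states Theorem~\ref{thm:main}, and Section~\ref{sec:proof} proves it.
The last two sections are complements on which this proof does not
depend: Section~\ref{sec:3k-4} treats all $\gamma\leq n-3$, and
Section~\ref{sec:any} treats $\gamma=1$ over an arbitrary base field.

\section{Motivating examples}\label{sec:examples}

In $F=K(t)$, let $S$ be spanned by $1,t^2,t^3,\ldots,t^n$ with
$n\geq4$, so that $\dim S^2=2n$. Put $x=t^n$ and let $V$ be the span
of $S$ over $K(x)$. Among the elements $1,t,\ldots,t^{n-1}$ of the
usual basis of $F$ over $K(x)$, only $t$ is missing from $V$. Since
$t=x^{-1}t^2t^{n-1}$, we have $V^2=F$.

Now let $F=\C(u,w)$ with $w^2=u^3-u$, a field of genus $1$, and let
$S$ be spanned by $1,u,w,u^2$, so that $\dim S^2=8$. Put $x=u^2$. Over
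$\C(x)$, the span $V$ of $S$ has basis $1,u,w$ and the field $F$ has
basis $1,u,w,uw$. Once more $V$ is a hyperplane and $V^2=F$.

In both examples $x$ is an element of $S$ with as many poles as
possible, and the number of these poles is the dimension of $V^2=F$
over $K(x)$. We shall see that this always happens when $\gamma=1$ and
$n\geq4$. The restriction on $n$ is necessary, since the span of $1$
and the two coordinate functions on any irreducible plane curve of
degree at least $3$ has $n=3$ and $\gamma=1$.

\section{Valuations, divisors and Riemann-Roch spaces}
\label{sec:background}

Throughout, $S$ is a $K$-subspace of $F$ of finite dimension $n$, and
$\gamma$ is defined by \eqref{eq:gamma}. Dimensions without a
subscript are taken over $K$.

\subsection{Valuations and filtered bases}

Valuations take their values in a totally ordered abelian group and
are trivial on the base field. A sum of non-zero elements with
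pairwise distinct valuations is non-zero, so such elements are
linearly independent. If $K$ is algebraically closed, every extension
field of $K$ has a valuation with residue field $K$: this is the
extension theorem for places \cite[Ch.~VII, \S 3]{Lang}, applied to
the identity of $K$.

\begin{defn}
  A basis $(e_1,\ldots,e_n)$ of $S$ is {\em filtered} for the
  valuation $v$ if $v(e_1)>\cdots>v(e_n)$.
\end{defn}

\begin{lemma}\label{lem:filtered}
  If $v$ has residue field $K$, then $S$ has a filtered basis.
\end{lemma}

\begin{proof}
  The valuation takes at most $n$ values on $S\setminus\{0\}$, so some
  $e_n\in S$ has least valuation. The residue of $s/e_n$ is a non-zero
  linear form in $s\in S$, whose kernel consists of the elements of
  valuation greater than $v(e_n)$. Apply induction to this kernel.
\end{proof}

\subsection{The divisor of a space}

By a {\em function field} we mean a function field $F/K$ in one
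variable, with $K$ algebraically closed in $F$. We write $g$ for its
genus, $v_Q$ for the valuation at a place $Q$, $(f)$ and $(f)_\infty$
for the divisor and the pole divisor of a function $f$, and
$L(D)=\{f\in F^\times : (f)+D\geq0\}\cup\{0\}$. We need three standard
facts \cite[Theorems 1.4.11, 1.5.17 and 1.6.13]{Stichtenoth}.
\begin{itemize}
\item If $x\in F\setminus K$, then $\deg(x)_\infty=[F:K(x)]$.
\item (Riemann-Roch) If $\deg D>2g-2$, then $\dim L(D)=\deg D+1-g$.
\item (Clifford) If $0\leq\deg D\leq2g-2$, then
  $\dim L(D)\leq1+\frac12\deg D$.
\end{itemize}

Suppose that $1\in S$ and that $F=K(S)$ is a function field. The least
divisor $D$ with $S\subseteq L(D)$ is
$$D_S=\sum_Q-\min v_Q(S)\,Q\ \geq\ 0.$$
We are free to replace $S$ by $s^{-1}S$ for any non-zero $s\in S$.
Indeed, this changes neither $n$, nor $\gamma$, nor the field $K(S)$,
which is generated by the quotients of elements of $S$. It adds to
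$D_S$ the divisor $(s)$, of degree $0$, and it multiplies $L(D_S)$ by
$s^{-1}$.

\begin{lemma}\label{lem:x}
  If $K$ is infinite, some $x\in S$ satisfies $(x)_\infty=D_S$.
\end{lemma}

\begin{proof}
  For each of the finitely many places $Q$ in the support of $D_S$,
  the elements $s\in S$ with $v_Q(s)>\min v_Q(S)$ form a proper
  subspace. Take $x$ outside the union of these subspaces.
\end{proof}

\subsection{Statement of the main theorem}

\begin{thm}[{Bachoc, Couvreur and Z\'emor \cite[Theorem 6.3]{bcz}}]
  \label{thm:main}
  Let $S$ be a subspace of an extension field of an algebraically
  closed field $K$. Suppose that $1\in S$, $\dim S=n\geq4$ and
  $\dim S^2=2n$. Then $K(S)$ is a function field of genus $g\leq1$,
  the divisor $D_S$ has degree $n$, and
  \begin{itemize}
  \item $S=L(D_S)$ when $g=1$,
  \item $S$ is a hyperplane of $L(D_S)$ when $g=0$.
  \end{itemize}
\end{thm}

We do not assume that $K(S)$ has transcendence degree $1$. In
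\cite{bcz} this is derived beforehand from Freiman's Lemma; here it
comes out of the proof.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

We take for $x$ the last vector of a filtered basis and consider the
span $V$ of $S$ over $K(x)$. Squaring $V$ raises its dimension by at
most $1$ (Lemma~\ref{lem:scalars}), and this forces $V^2$ to be a
field (Lemma~\ref{lem:field}). Hence $x$ has at most $n$ poles, which
bounds the degree of $D_S$.

\subsection{Extending scalars to $K(x)$}

In the following lemma $K$ may be any field.

\begin{lemma}\label{lem:scalars}
  Let $(e_1,\ldots,e_n)$, $n\geq2$, be a filtered basis of $S$ for a
  valuation $v$, with $e_1=1$. Put $x=e_n$ and $E=K(x)$, and let $V$
  be the $E$-span of $S$. Then
  $$\dim_EV=n-1\qquad\text{and}\qquad\dim_EV^2\leq n-1+\gamma.$$
\end{lemma}

\begin{proof}
  Since $v(x)<0$, we have $v(E^\times)=\Z v(x)$. The valuations of
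  $e_1,\ldots,e_{n-1}$ lie in the interval $(v(x),0]$, so they are
  distinct modulo $\Z v(x)$. These elements are therefore independent
  over $E$, and they span $V$ because $e_n\in Ee_1$.

  The $2n-1$ elements $e_1,\ldots,e_n,xe_2,\ldots,xe_n$ of $S^2$ have
  strictly decreasing valuations, and they all belong to $V$. Adding
  $\gamma$ further elements gives a $K$-basis of $S^2$, which spans
  $V^2$ over $E$. Hence $\dim_EV^2\leq\dim_EV+\gamma$.
\end{proof}

\subsection{Spaces whose square is a field}

\begin{lemma}\label{lem:field}
  Let $V$ be a finite-dimensional subspace of an extension field of a
  field $E$. If $1\in V$, $\dim_EV\geq3$ and
  $\dim_EV^2\leq\dim_EV+1$, then $V^2$ is the field $E(V)$.
\end{lemma}

\begin{proof}
  Note that $V\subseteq V^2$. It suffices to show that
  $aV^2\subseteq V^2$ for all $a\in V$, since $V^2$ is then a domain
  of finite dimension over $E$, hence a field. This is clear if
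  $V^2=V$, so suppose that $V$ is a hyperplane of $V^2$. Then
  \begin{equation}\label{eq:b}
    V^2=V+bV\qquad\text{for every }b\in V\setminus E.
  \end{equation}
  Indeed, otherwise $bV\subseteq V$. Then $E[b]\subseteq V$ is a
  field, both $V$ and $V^2$ are vector spaces over it, and its degree
  over $E$ divides two consecutive integers, contradicting
  $b\notin E$.

  Now let $a\in V$. The linear map $V\to V^2/V$ induced by
  multiplication by $a$ has a kernel of dimension at least $2$, so
  there is $b\in V\setminus E$ with $ab\in V$. By \eqref{eq:b},
  \[
    aV^2=aV+(ab)V\subseteq V^2.\qedhere
  \]
\end{proof}

\subsection{The degree and the genus}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $F=K(S)$. Choose a valuation $v$ of $F$ with residue field $K$
  and a filtered basis $(e_1,\ldots,e_n)$ of $S$. After dividing $S$
  by $e_1$, we have $e_1=1$. Any $x\in S$ of least valuation can serve
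  as $e_n$, so Lemmas~\ref{lem:scalars} and~\ref{lem:field} give
  $V^2=F$ and
  $$[F:K(x)]=\dim_{K(x)}V^2\leq n$$
  for every such $x$. In particular $F$ is a function field. The
  valuation $v$ then corresponds to a place, which is in the support
  of $D=D_S$ because $v(e_n)<0$. The element $x$ of Lemma~\ref{lem:x}
  thus has least valuation in $S$, and we obtain
  \begin{equation}\label{eq:degree}
    d:=\deg D=[F:K(x)]\leq n.
  \end{equation}

  If $d\leq2g-2$, Clifford's Theorem would give
  $n\leq\dim L(D)\leq1+n/2$, which is false. So the Riemann-Roch
  formula applies to $D$ and to $2D$. From $S^2\subseteq L(2D)$ we get
  $$2n\leq2d+1-g,$$
  and with \eqref{eq:degree} this forces $d=n$ and $g\leq1$. Finally
  $\dim L(D)=n+1-g$, so $S$ has codimension $1-g$ in $L(D)$.
\end{proof}

\section{Spaces with combinatorial genus $\gamma\leq n-3$}
\label{sec:3k-4}

For larger $\gamma$, the obstacle to the equality $V^2=F$ is the
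possible presence of fields between $K(x)$ and $F$. We show that it
disappears when $x$ is a generic element of $S$. This gives a short
proof of the following theorem, which is the core of \cite{cz} and
also follows from the degree bound in \cite{Park}.

\begin{thm}\label{thm:3k-4}
  Let $K$ be algebraically closed. Suppose that $1\in S$, that
  $F=K(S)$ is a function field, and that $\gamma\leq n-3$. Then
  $g\leq\gamma$ and $\dim L(D_S)\leq n+\gamma-g$.
\end{thm}

Fix a place $P$ of $F$ and a basis $(e_1,\ldots,e_n)$ of $S$ that is
filtered for $v_P$. As before we may assume that $e_1=1$. Let
$t_1,\ldots,t_n$ be indeterminates over $F$, and put
$$K'=K(t_1,\ldots,t_n),\qquad F'=F(t_1,\ldots,t_n),\qquad
x=\sum_it_ie_i,\qquad E=K'(x).$$
Each $v_Q$ extends to a valuation of $F'$, trivial on $K'$, by taking
the least valuation of the coefficients of a polynomial in the $t_i$.
We have $v_Q(x)=\min v_Q(S)$. In particular $x$ is transcendental over
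$K'$ and $F'/E$ is finite. The orders of the poles of $x$ add up to at
most $[F':E]$ (\cite[Proposition 1.3.3]{Stichtenoth}, applied to
$1/x$), so
\begin{equation}\label{eq:generic}
  \deg D_S\leq[F':E].
\end{equation}

The next lemma is a field-theoretic form of a classical fact: the
monodromy group of a general hyperplane section of a curve is doubly
transitive in every characteristic (see \cite{Rathmann}).

\begin{lemma}\label{lem:primitive}
  No field lies strictly between $E$ and $F'$.
\end{lemma}

\begin{proof}
  Let $z$ be a separating element of $F/K$. An $E$-derivation
  $\partial$ of $F'$ restricts to $\partial(z)\,d/dz$ on $F$, so
  $0=\partial(x)=\partial(z)\sum_it_i\,de_i/dz$. The elements
  $de_i/dz$ of $F$ are not all zero, since the $e_i$ generate $F$.
  Hence $\partial(z)=0$ and $\partial=0$, which shows that $F'/E$ is
  separable \cite[Ch.~VIII, \S 5]{Lang}.

  Let $\sigma$ be an $E$-embedding of $F'$ into its algebraic closure,
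  other than the inclusion. Then
  \begin{equation}\label{eq:relation}
    \sum_it_i\,(e_i-\sigma e_i)=0
  \end{equation}
  is a non-trivial relation between the $t_i$ over the compositum
  $M_\sigma$ of $F$ and $\sigma F$. So $M_\sigma$ is not algebraic
  over $F$, and $F$ and $\sigma F$ are algebraically independent over
  $K$. As $K$ is algebraically closed, they are linearly disjoint
  \cite[Ch.~VIII, \S 4]{Lang}: the map $a\otimes b\mapsto a\,\sigma b$
  identifies $M_\sigma$ with the field of fractions of $F\otimes_KF$.
  In particular $\sigma e_n\neq e_n$, and \eqref{eq:relation} can be
  solved for $t_n$. The field $M_\sigma(t_1,\ldots,t_{n-1})$ thus
  contains $F'$, of transcendence degree $n+1$ over $K$, so
  $t_1,\ldots,t_{n-1}$ are algebraically independent over $M_\sigma$.

  If $\tau$ is another such embedding, there is consequently an
  isomorphism
  $$\phi:M_\sigma(t_1,\ldots,t_{n-1})\longrightarrow
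  M_\tau(t_1,\ldots,t_{n-1})$$
  that fixes $F$ and $t_1,\ldots,t_{n-1}$ and sends $\sigma b$ to
  $\tau b$ for $b\in F$. By \eqref{eq:relation} it fixes $t_n$ too.
  Thus $\phi$ is the identity on $F'$ and $\phi\sigma=\tau$, so every
  element fixed by $\sigma$ is fixed by $\tau$.

  Now let $E\subseteq H\subsetneq F'$ be a field. By separability some
  $\sigma$ as above fixes $H$ pointwise. Then all $E$-embeddings of
  $F'$ do, and $H=E$.
\end{proof}

We combine this with the linear Cauchy--Davenport inequality (see
\cite{hlx,bszVosper}), whose usual proof by Dyson's transform we
include.

\begin{lemma}\label{lem:cd}
  If $V$ is an $E$-subspace of $F'$ with $1\in V$ and $V^2\neq F'$,
  then $\dim_EV^2\geq2\dim_EV-1$.
\end{lemma}

\begin{proof}
  Consider the pairs $(A,B)$ of $E$-subspaces with $1\in A\cap B$,
  $AB\subseteq V^2$ and $\dim_EA+\dim_EB=2\dim_EV$, such as $(V,V)$.
  Choose one with $\dim_EB$ minimal. For non-zero $a\in A$, the pair
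  $(A+aB,\,B\cap a^{-1}A)$ has the same three properties, so
  $aB\subseteq A$. The field $E[B]$ therefore lies in
  $A\subseteq V^2\neq F'$. By Lemma~\ref{lem:primitive} we have $B=E$,
  whence $\dim_EV^2\geq\dim_EA=2\dim_EV-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3k-4}]
  The $K'$-span of $S$ has dimension $n$ and combinatorial genus
  $\gamma$ over $K'$, and $(e_1,\ldots,e_{n-1},x)$ is a filtered basis
  of it for $v_P$. By Lemma~\ref{lem:scalars}, the $E$-span $V$ of $S$
  satisfies
  $$\dim_EV^2\leq n-1+\gamma\leq2n-4=2\dim_EV-2.$$
  Lemma~\ref{lem:cd} gives $V^2=F'$, so $d=\deg D_S\leq n-1+\gamma$ by
  \eqref{eq:generic}. Since $1+d/2<n\leq\dim L(D_S)$, Clifford's
  Theorem shows that $d>2g-2$. Hence
  $n\leq\dim L(D_S)=d+1-g\leq n+\gamma-g$, which gives both claims.
\end{proof}

\section{Function fields over an arbitrary base field}\label{sec:any}

In \cite[Theorem 9.2]{bcz}, Theorem~\ref{thm:main} is carried over to
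perfect base fields by extension of constants. That method is not
available over an imperfect field, where extending constants may lower
the genus. Lemma~\ref{lem:field} holds over any field, however, and
lets us argue directly.

\begin{thm}\label{thm:any}
  Let $K$ be any field. Suppose that $1\in S$, that $F=K(S)$ is a
  function field, and that $n\geq4$ and $\gamma=1$. Then $g\leq1$,
  $\deg D_S=n$, and $S$ has codimension $1-g$ in $L(D_S)$.
\end{thm}

\begin{proof}
  If $K$ is finite we proceed as in \cite{bcz}. Extending constants to
  the algebraic closure preserves linear independence, the genus, the
  degrees of divisors and the dimensions of Riemann-Roch spaces
  \cite[Proposition 3.6.1 and Theorem 3.6.3]{Stichtenoth}. It takes
  $D_S$ to the divisor of the extended space, because the least
  valuation on a space is attained on any spanning set. So
  Theorem~\ref{thm:main} gives the result.

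  Let $K$ be infinite. Take $x$ as in Lemma~\ref{lem:x}, put $E=K(x)$,
  and let $V$ be the $E$-span of $S$. If $s$ and $xs$ both lie in $S$,
  then $s$ has no pole, so $s\in K$. The subspace $S+xS$ of
  $S^2\cap V$ thus has dimension $2n-1$. Since also $1,x\in S\cap E$,
  we get
  $$\dim_EV^2\leq\dim_EV+1\leq n.$$
  It is enough to prove that $V^2=F$, for this gives \eqref{eq:degree}
  and the rest of Section~\ref{sec:end} applies unchanged. If $V^2=V$,
  then $V$ is a field and equals $F$. If $\dim_EV\geq3$, we apply
  Lemma~\ref{lem:field}.

  There remains the case where $V=E\oplus Ey$ and
  $V^2=E\oplus Ey\oplus Ey^2$ for some $y$, which we now exclude. Let
  $A=S\cap E$, and let $B\subseteq E$ be the space of coefficients of
  $y$ in the elements of $S$. These $K$-spaces are non-zero and
  $\dim A+\dim B=n$. Filtering $S^2$ by the degree in $y$ gives
  $$\dim S^2\geq\dim A^2+\dim AB+\dim B^2.$$
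  If $(a_1,\ldots,a_p)$ and $(b_1,\ldots,b_q)$ are filtered bases of
  $A$ and $B$ for the valuation $-\deg$ of $K(x)$, the products
  $a_1b_1,\ldots,a_1b_q,a_2b_q,\ldots,a_pb_q$ have distinct
  valuations. So $\dim AB\geq p+q-1$, and likewise
  $\dim A^2\geq2p-1$ and $\dim B^2\geq2q-1$. We obtain
  $2n\geq3n-3$, contradicting $n\geq4$.
\end{proof}

\end{document}
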